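# Noncommutative rigidity and étale K-theory with coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clausen and Mathew proved that the étale K-theory of a spectral algebraic space agrees with its Selmer K-theory in degrees ≥ −1. We prove this, integrally and in the same range, with coefficients in any module-finite noncommutative algebra, and for stacks with good moduli spaces. The main step extends the rigidity theorem of Gabber and Clausen–Mathew–Morrow to all module-finite algebras over henselian pairs. We also weaken the dimension hypothesis in the Clausen–Mathew form of the Lichtenbaum–Quillen theorem, and show that it cannot be omitted.

## 1. Introduction

Write $K$ for nonconnective K-theory, $L_1$ for localization at $KU$, and
$$K^{Sel}=L_1K\times_{L_1TC}TC,\qquad K^{inv}=\operatorname{fib}(K\to TC).$$
Throughout, $X$ is a qcqs spectral algebraic space with connective structure sheaf, as in [CM]. An algebra is *finite* if it is finitely generated as a module. Given a prime $p$ and a field $k$, put $d_k=\operatorname{vcd}_p(k)$ if $\operatorname{char}k\neq p$, and $d_k=1+\log_p[k:k^p]$ otherwise.

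### Known results

Building on work of Thomason, Geisser–Hesselholt, Rosenschon–Østvær and Voevodsky–Rost, Clausen and Mathew proved the following [CM, Theorems 1.1 and 1.2].

* The map $K^{et}(X)\to K^{Sel}(X)$ is an isomorphism in degrees $\ge -1$.
* If $X$ has finite Krull dimension, then $K(X)\to K^{et}(X)$ is a $p$-local isomorphism in degrees $\ge\max(\sup_x d_{k(x)}-2,\,0)$.

Selmer K-theory is defined for all stable categories, but these theorems concern only $\operatorname{Perf}(X)$. Their proofs use rigidity for henselian pairs [Ga, CMM], which is a theorem about commutative rings.

Dundas raised the problem of rigidity without commutativity, for complete extensions [Du, §9.6]. The known cases include nilpotent ideals [DGM], maximal orders in local division algebras [SY], and finite algebras over the Witt vectors of a perfect field [HM]. Naumann and Ravi [NR] treat skew group rings $B\rtimes G$ when $|G|$ is invertible and prime to the coefficients. Tabuada [Ta] treats dg categories under extension of separably closed fields. Recently Matsukawa [Ma] compared K-theory with its étale and $L_1$-local versions for central simple algebras over local and global fields.

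### New results

Let $\mathcal M$ be a small, idempotent-complete, $\operatorname{Perf}(X)$-linear stable ∞-category. For $U$ étale over $X$, put $\mathcal M_U=\mathcal M\otimes_{\operatorname{Perf}(X)}\operatorname{Perf}(U)$. Let $K^{et}(X;\mathcal M)$ be the global sections of the étale sheafification of $U\mapsto K(\mathcal M_U)$. The presheaf $U\mapsto K^{Sel}(\mathcal M_U)$ is an étale sheaf [CM, Remark 6.8], so there is a comparison map to $K^{Sel}(\mathcal M)$.

Call $\mathcal M$ *admissible* if $X$ has an étale cover by affines $U=\operatorname{Spec}R$ with the following property: $\mathcal M_U$ is a filtered colimit of $R$-linear categories $\operatorname{Perf}(A_i)$, where each $A_i$ is a connective $E_1$-algebra over $R$ and $\pi_0A_i$ is finite over $\pi_0R$.

**Theorem A.** *For every $X$ and every admissible $\mathcal M$, the map*
$$K^{et}(X;\mathcal M)\longrightarrow K^{Sel}(\mathcal M)$$
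*is an isomorphism on homotopy groups in degrees $\ge-1$.*

The case $\mathcal M=\operatorname{Perf}(X)$ is [CM, Theorem 1.1]. No flatness, regularity or tameness is assumed, so arbitrary orders and modular group algebras are covered. Stacks with good moduli spaces are covered too (Corollary 5.4).

For a finite-dimensional algebra $B$ over a field, let $\iota(B)\geq 1$ be the largest power of $p$ dividing the Schur index of a simple quotient of $B$, with $\iota(0)=1$.

**Theorem B.** *Let $\mathcal A$ be a connective quasi-coherent $E_1$-algebra on $X$ with $\pi_0\mathcal A$ finite over $\pi_0\mathcal O_X$. Put $\mathcal M=\operatorname{Perf}(\mathcal A)$ and*
$$d=\sup_{x\in X}\bigl(d_{k(x)}+\iota(\pi_0\mathcal A\otimes k(x))-1\bigr).$$
*Assume that the affines étale over $X$ have uniformly bounded Nisnevich cohomological dimension. Then $K(\mathcal M)\to K^{et}(X;\mathcal M)$ is a $p$-local isomorphism in degrees $\ge\max(d-2,0)$.*

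Finite Krull dimension implies this hypothesis [CM, Corollary 3.28]. The converse fails, for example for a valuation ring of infinite rank with algebraically closed fraction field. So Theorem B extends [CM, Theorem 1.2] even when $\mathcal A=\mathcal O_X$, where $\iota=1$. For central simple algebras over global fields, the same index bound appears in [Ma]. We do not claim that it is optimal.

Both theorems rest on the following result.

**Theorem C.** *Let $(R,I)$ be a henselian pair, and let $A$ be an associative $R$-algebra that is a filtered union of finite subalgebras. Let $J\subset A$ be a two-sided ideal whose image in $A/IA$ is locally nilpotent, for instance $J=IA$. For every prime $p$, the square*
$$\begin{array}{ccc}K_{\ge0}(A)/p&\to&TC(A)/p\\ \downarrow&&\downarrow\\ K_{\ge0}(A/J)/p&\to&TC(A/J)/p\end{array}$$
*is cartesian. In particular, $K_{\ge0}(A)/p\simeq K_{\ge0}(A/J)/p$ if $p$ is invertible in $A$.*

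Section 6 shows that the range in Theorem A is optimal, and that neither its finiteness hypothesis nor the dimension hypothesis of Theorem B can be omitted.

### Method

By excision and noetherian induction, rigidity for $A$ depends only on the generic fibre of $A$. This fibre splits over a finite separable extension, where the commutative theorem applies. The usual transfer argument fails because the degree of the extension may be divisible by $p$. The new ingredient, Theorem 3.1, shows that the relevant classes are transfers nevertheless. Its proof adapts Suslin's argument with curves [Su] to invariants that are not homotopy invariant.

## 2. An excisive invariant

Fix a prime $p$. For an invariant $H$, write $H(B,J)=\operatorname{fib}(H(B)\to H(B/J))$. We use four known facts.

* **(F1)** $K^{inv}$ inverts maps of connective ring spectra that are surjective on $\pi_0$ with nilpotent kernel [DGM].
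* **(F2)** For an ideal $J$ of a ring $B$, the map $(\mathbb Z\oplus J,J)\to(B,J)$ induces an equivalence on $K^{inv}$ [GH, LT]. It induces an isomorphism on $K_n$ for $n\le0$, and these groups vanish if $J$ is nilpotent (Bass; see [Co]).
* **(F3)** On connective cyclotomic spectra, $TC/p$ commutes with filtered colimits and takes $(-1)$-connective values [CMM, Theorem 2.7 and Lemma 2.5].
* **(F4)** Theorem C holds for $A=R$ and $J=I$ [CMM, Theorem A].

For an ideal $J$ of $B$, define
$$\Delta(J)=\operatorname{fib}\bigl(\tau_{\ge1}K(B,J)\to TC(B,J)\bigr)/p\;\simeq\;\operatorname{fib}\bigl(K^{inv}(B,J)\to\tau_{\le0}K(B,J)\bigr)/p .$$
By (F2), this depends only on the nonunital ring $J$. Put $\Delta_n=\pi_n\Delta$.

Call $J$ *radical* if $1+J$ is a group. Then $J$ lies in the Jacobson radical of $B$, so $K_0(B,J)=0$. Radical rings are closed under ideals, quotients and extensions.

**Lemma 2.1.** *The functor $\Delta$ takes $(-2)$-connective values, commutes with filtered colimits, and vanishes on nilpotent rings. It satisfies $\Delta(M_r(J))\simeq\Delta(J)$. It takes short exact sequences of radical rings to fibre sequences.*

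*Proof.* All but the last assertion follow from (F1)–(F3) and Morita invariance. Given $0\to J'\to J\to J''\to0$, put $B=\mathbb Z\oplus J$. There are fibre sequences $H(B,J')\to H(B,J)\to H(B/J',J'')$ for $H=K$ and $H=TC$. The first stays a fibre sequence after applying $\tau_{\ge1}$, because $K_0(B,J')=0$. ∎

Recall Gabber's criterion [St, Tag 09XI]. A pair $(R,I)$ is henselian if and only if $I$ is radical and every polynomial
$$y^e(y-1)+c_ey^e+\dots+c_0\qquad(e\ge1,\ c_i\in I)\tag{1}$$
has a root in $1+I$. This root is then unique.

The condition depends only on the nonunital ring $I$, which we then call *henselian*. Henselian nonunital commutative $R$-algebras are closed under ideals, quotients and filtered colimits.

Let $R\{t_1,\dots,t_k\}=R\oplus I_k$ be the henselization of $R[t_1,\dots,t_k]$ along $(t_1,\dots,t_k)$. For henselian $I$, the $R$-algebra maps $I_k\to I$ correspond to $k$-tuples of elements of $I$.

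**Lemma 2.2.** *Let $A$ range over finite nonunital $R$-algebras, and $I$ over henselian nonunital commutative $R$-algebras. Then $\Delta(A\otimes_RI)$ takes short exact sequences in either variable to fibre sequences.*

*Proof.* The ring $(R\oplus A)\otimes_R(R\oplus I)$ is finite over $R\oplus I$. By Nakayama's lemma its ideal $A\otimes_RI$ is radical.

If $A'\subset A$ is an ideal, the kernel of $A'\otimes I\to A\otimes I$ has square zero, since multiplication on $A'\otimes I$ factors through the action of $A\otimes I$. The same holds in the other variable. Now apply right exactness of the tensor product and Lemma 2.1. ∎

## 3. The transfer theorem

Fix a commutative ring $R$ and a unital $R$-algebra $A$. Let $H$ be either $K^{inv}/p$ or $TC/p$. For a qcqs $R$-scheme $Y$ and a closed subset $Z$ with quasi-compact complement, put
$$E(Y\text{ on }Z)=H\bigl(\operatorname{Perf}_Z(Y)\otimes_R\operatorname{Perf}(A)\bigr),\qquad E(Y)=E(Y\text{ on }Y).$$
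We need the following standard properties.

* $E$ has localization sequences, Zariski descent and étale excision. It has pushforwards along flat projective maps of noetherian schemes, denoted $\operatorname{tr}$ for finite flat maps. These hold because $H$ is a localizing invariant [TT].
* $E$ takes cofiltered limits with affine transition maps to colimits. This follows from (F3) and Zariski descent.
* There are natural pairings of spectra $K(Y\text{ on }W)\otimes E(Y\text{ on }Z)\to E(Y\text{ on }W\cap Z)$, because the cyclotomic trace is multiplicative [BGT]. They are compatible with boundary maps up to sign. The class of a perfect complex acts by tensoring with it.

If $(S,I)$ is a henselian pair, $\alpha\in E_n(S\{t\})$ and $a\in I$, write $\alpha(a)\in E_n(S)$ for the image of $\alpha$ under $t\mapsto a$.

**Theorem 3.1.** *Let $(S,I)$ be a henselian pair, with $S$ a noetherian $R$-algebra. Let $S'$ be a commutative $S$-algebra that is free of finite rank $r\ge1$. Let $\theta\in S'$ and put $f=\operatorname{Tr}_{S'/S}(\theta)$. For all $n\in\mathbb Z$, $\alpha\in E_n(S\{t\})$ and $a\in f^2I$,*
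$$\alpha(a)-\alpha(0)\in\operatorname{im}\bigl(\operatorname{tr}\colon E_n(S')\to E_n(S)\bigr).$$

*Proof.* Subtracting a constant class, we may assume $\alpha(0)=0$.

**Step 1: a flat compactification.** Consider the étale $S[t]$-algebras $B$ with $B/t=S$ that have the form $\tilde B[1/b]$, where $\tilde B$ is a finite free $S[t]$-algebra with a basis containing $1$. This class is closed under:

* tensor products over $S[t]$;
* inverting elements of $1+tB$;
* passing from $B$ to $(B[y]/F)[1/(yF'(y))]$, for $F$ of the form (1) with $c_i\in tB$.

For the last operation, rescale $y$ by a power of $b$ to clear denominators. Iterating these operations produces a henselian pair, by Gabber's criterion. Hence $S\{t\}$ is a filtered colimit of such algebras, and $\alpha$ comes from a class $\alpha\in E_n(C)$ on some $C=\operatorname{Spec}B$.

Let $1,v_2,\dots,v_l$ be the basis of $\tilde B$. For $c\gg0$, the $S[t^{-1}]$-span of $1,t^{-c}v_2,\dots,t^{-c}v_l$ is a ring. Gluing shows that $C$ is open in a scheme $\bar C$ that is finite and flat over $\mathbb P^1_S$. Let $D\cong\operatorname{Spec}S$ be the locus $t=0$ in $C$. It is an effective Cartier divisor on $\bar C$.

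Call a section $h$ of $\mathcal O_{\bar C}(jD)$ *monic* if the function $t^jh\in\mathcal O(C)$ is congruent to $1$ modulo $t$. Let $\mathcal J$ be a coherent ideal that is the unit ideal near $D$. We claim that $\mathcal J(jD)$ has a monic global section for all $j\gg0$. Consider the sequences
$$0\to\mathcal J((j-1)D)\to\mathcal J(jD)\to\mathcal O_D(jD)\to0.$$
They give a chain of surjections between the finite $S$-modules $H^1(\bar C,\mathcal J(jD))$. Since $S$ is noetherian, these maps are eventually bijective. Then $H^0(\mathcal J(jD))\to H^0(\mathcal O_D(jD))$ is onto, which proves the claim.

Apply the claim to the ideal of $\bar C\setminus C$. We obtain a monic section $z$ of some $\mathcal O(eD)$ whose zero locus $Z$ contains $\bar C\setminus C$ and misses $D$. Replace $C$ by $\bar C\setminus Z$, which is still affine. Put $V=\bar C\setminus D$, so that $z$ is a function on $V$ with zero locus $Z$.

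**Step 2: a modulus for $\alpha$.** Let
$$\gamma=\partial\alpha\in E_{n-1}(\bar C\text{ on }Z)=E_{n-1}(V\text{ on }Z).$$
By excision, $\gamma$ can be multiplied by the $K_1$-class $\{g\}$ of any function $g$ that is invertible near $Z$. We claim that there is an $N\ge1$ such that
$$\{1+z^Nb\}\cdot\gamma=0\quad\text{for all }b\in\mathcal O(V).\tag{2}$$

We use a device of Vorst [Vo]. On $V[s]=V\times\mathbb A^1$, consider the class $\eta=\{1+zs\}\cdot\gamma$, supported on $z=0$. It vanishes on restriction to $s=0$. The limit of the tower of self-maps $s\mapsto zs$ of $V[s]$ is
$$V_\infty=\operatorname{Spec}_V\bigl(\mathcal O\oplus s\,\mathcal O[1/z][s]\bigr).$$

The function $z$ acts invertibly on the ideal of the zero section $V\to V_\infty$. On affine opens, the perfect complexes supported on $z=0$ are generated by the Koszul complex of $z$. So on these opens the zero section induces an equivalence of the categories with support. By Zariski descent,
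$$E(V_\infty\text{ on }z=0)\simeq E(V\text{ on }Z).$$

It follows that $\eta$ vanishes on $V_\infty$, hence at a finite stage of the tower. Thus $\{1+z^Ns\}\cdot\gamma=0$ for some $N$. Setting $s=b$ proves (2).

By Step 1, we can choose $m\ge1$ and, for every $j>m$, a monic section $h_j$ of $\mathcal O(jD)$ lying in $z^N\mathcal O(V)$. Indeed, multiply $z^N$ by a monic section of $\mathcal O((j-eN)D)$. Put $q=mr+1$.

**Step 3: solving for a divisor.** Let $(T,\mathfrak n)$ be a henselian pair of $S$-algebras. Call $P\in T[t]$ *distinguished* if it is monic and congruent to a power of $t$ modulo $\mathfrak n$. Then $T[t]/P$ is henselian along $(t)$, so there is a unique $S[t]$-algebra map $\mathcal O(C)\to T[t]/P$. For $(T,\mathfrak n)=(S,I)$, this map defines a closed subscheme $W_P\subset C$.

Take $T=S\{x_0,\dots,x_m\}$ and $\mathfrak n=(x_0,\dots,x_m)$. Put
$$Q=t^m+\theta\,(x_1t^{m-1}+\dots+x_m),\qquad P=(t-x_0)\operatorname{Nm}_{S'/S}(Q)\in T[t].$$
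Then $P$ is distinguished of degree $q$, and
$$P\equiv t^q-x_0t^{q-1}+f\sum_{i=1}^m x_it^{q-i}\pmod{\mathfrak n^2}.\tag{3}$$

The elements $t^{q-i}$ for $1\le i\le m$, together with $t^qh_j$ for $m<j\le q$, form a $T$-basis of $T[t]/P$. This is because modulo $\mathfrak n$ they form a triangular basis of $S[t]/t^q$. Write
$$t^q=\sum_{i=1}^m\phi_i\,t^{q-i}+\sum_{j=m+1}^q\phi_j\,t^qh_j\quad\text{in }T[t]/P.\tag{4}$$
By (3), all the $\phi_i$ lie in $\mathfrak n$, and $\phi_i\equiv\delta_{i1}x_0-fx_i\pmod{\mathfrak n^2}$ for $i\le m$.

We solve $\phi_1=\dots=\phi_m=0$ as in Tougeron's implicit function theorem. Let $\rho$ be the endomorphism of $T$ with $x_0\mapsto f^2x_0$ and $x_i\mapsto fx_i$ for $i\ge1$. Since $\rho(\mathfrak n^2)\subset f^2\mathfrak n^2$, we can write
$$\rho(\phi_i)=f^2\psi_i,\qquad\psi_i\equiv\delta_{i1}x_0-x_i\pmod{\mathfrak n^2}\qquad(1\le i\le m).$$
The Jacobian criterion gives $T/(\psi_1,\dots,\psi_m)\cong S\{x_0\}$. Write $a=f^2a'$ with $a'\in I$. The composite
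$$T\xrightarrow{\ \rho\ }T\to S\{x_0\}\xrightarrow{x_0\mapsto a'}S$$
sends $\mathfrak n$ into $I$, sends $x_0$ to $a$, and kills $\phi_1,\dots,\phi_m$.

From now on, $Q\in S'[t]$, $P=(t-a)\operatorname{Nm}(Q)\in S[t]$ and $\phi_j\in I$ denote the images under this map. Define
$$g=1-\sum_{j=m+1}^q\phi_jh_j\in H^0(\bar C,\mathcal O(qD)).$$

We claim that the zero scheme $W$ of $g$ is $W_P$. Since $g\in1+z^N\mathcal O(V)$, the scheme $W$ misses $Z$. So $W=\operatorname{Spec}\mathcal O(C)/(t^qg)$. It is affine and proper over $S$, hence finite.

Modulo $I$, its coordinate ring is $(S/I)[t]/t^q$. By Nakayama's lemma, $1,t,\dots,t^{q-1}$ generate $\mathcal O(W)$ over $S$. By (4), $\mathcal O(W)$ surjects onto $S[t]/P$, where these elements form a basis. Thus $W=W_P$.

Near $W_P$, the function $t^qg$ generates the same ideal as $P$. It is therefore a nonzerodivisor on $C$.

**Step 4: the class of the divisor.** Put $W'=\operatorname{Spec}S'[t]/Q$. Step 3, applied to $(S',IS')$, gives a map $w\colon W'\to C$.

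Let $M\in M_r(S[t])$ be the matrix of multiplication by $Q$ on $S'[t]$. Its leading principal minors are distinguished. Let $\Pi$ be their product times $t(t-a)$. Then $W_\Pi$ contains $D$, $W_P$ and $w(W')$.

Gaussian elimination over $S[t][1/\Pi]$ gives $[M]=\{\det M\}$ in $K_1$. Hence $\{P\}=\{t-a\}+[M]$. Taking boundaries gives
$$[S[t]/P]=[S[t]/(t-a)]+[S'[t]/Q]\quad\text{in }K_0(\mathbb A^1_S\text{ on }\Pi=0).$$
By étale excision, pushforward along $C\to\mathbb A^1_S$ identifies $K_0(C\text{ on }W_\Pi)$ with this group. The function $g=(t^qg)/t^q$ is invertible off $W_\Pi$, and we conclude that
$$\partial\{g\}=[\mathcal O_{W_{t-a}}]+[w_*\mathcal O_{W'}]-q[\mathcal O_D]\quad\text{in }K_0(C\text{ on }W_\Pi).\tag{5}$$

**Step 5: reciprocity.** The subsets $W_\Pi$ and $Z$ are disjoint and closed in $\bar C$. On their complement, consider $\{g\}\cdot\alpha\in E_{n+1}$. Its boundary lies in
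$$E_n(\bar C\text{ on }W_\Pi)\oplus E_n(\bar C\text{ on }Z)$$
and maps to zero in $E_n(\bar C)$.

The second component can be computed on $\bar C\setminus W_\Pi$, where $g$ is a unit. It equals $\pm\{g\}\cdot\gamma$, which vanishes by (2). The first component can be computed on $C$, where $\alpha$ is defined. It equals $\pm\partial\{g\}\cdot\alpha$.

Push forward from $\bar C$ to $S$. By (5) and the projection formula,
$$0=\alpha(a)+\operatorname{tr}_{W'/S}(w^*\alpha)-q\,\alpha(0).$$
Since $\alpha(0)=0$ and $\operatorname{tr}_{W'/S}=\operatorname{tr}_{S'/S}\circ\operatorname{tr}_{W'/S'}$, the theorem follows. ∎

## 4. Noncommutative rigidity

**Proposition 4.1.** *Let $R$ be noetherian, $A$ a finite nonunital $R$-algebra, and $I$ a henselian nonunital commutative $R$-algebra. Then $\Delta(A\otimes_RI)=0$.*

*Proof.* Call $A$ *rigid* if the conclusion holds for all $I$. By Lemma 2.2, if two terms of a short exact sequence are rigid, so is the third. Nilpotent algebras are rigid. If $L$ is a finite commutative unital $R$-algebra, then $L\otimes_RI$ is henselian, so $M_r(L)$ is rigid by (F4).

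By noetherian induction, assume the proposition for all proper quotients of $R$. Then
$$\Delta(A\otimes_RI)=0\quad\text{if $A$ or $I$ is killed by a nonzero $f\in R$},\tag{6}$$
since in that case $A\otimes_RI=A/fA\otimes_{R/f}I/fI$. If $f$ is a nonzero zerodivisor, then $fA$ and $A/fA$ are rigid by (6), and so is $A$. We may therefore assume that $R$ is a domain. Let $F$ be its fraction field.

**Step 1: rigidity depends only on $A_F=A\otimes_RF$.** By (6), we may divide by the torsion ideal and assume $A\subset A_F$. Let $B\subset A_F$ be another finite $R$-subalgebra spanning $A_F$. For some $f\ne0$, the ring $fA$ is an ideal in both $A$ and $A\cap B$, with torsion quotients. So $A$ is rigid if and only if $A\cap B$ is. By symmetry, this holds if and only if $B$ is rigid.

Consequently, $A$ is rigid whenever $A_F$ modulo its nilpotent radical is a product of matrix algebras over fields.

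**Step 2: splitting.** Since $R$ is rigid, we may adjoin a unit to $A$. Finite extensions of $F^{sep}$ have trivial Brauer group. Hence there is a finite *separable* extension $F'/F$ such that $A\otimes_RF'$ modulo its radical is a product of matrix algebras over fields.

Scaling a primitive element gives a finite free $R$-algebra $R'$ with $R'\otimes_RF=F'$. By separability, there is a $\theta\in R'$ with $f=\operatorname{Tr}(\theta)\ne0$. By Step 1, the $R$-algebra $A'=A\otimes_RR'$ is rigid.

**Step 3: the endomorphism $\sigma\colon t_i\mapsto f^2t_i$ of $I_k$ induces zero on $\Delta_*(A\otimes_RI_k)$.** Put $S=R\{t_1,\dots,t_k\}$ and $S'=S\otimes_RR'$. Both are noetherian and flat over $R$. With $H$ and $E$ as in Section 3, take
$$\alpha\in\ker\bigl(E_j(S)\to E_j(R)\bigr)=\pi_jH(A\otimes S,A\otimes I_k).$$
Let $\alpha_i\in E_j(S\{t\})$ be its image under
$$(t_1,\dots,t_k)\mapsto(f^2t_1,\dots,f^2t_{i-1},t,0,\dots,0).$$
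Then $\sigma\alpha=\sum_i\bigl(\alpha_i(f^2t_i)-\alpha_i(0)\bigr)$. By Theorem 3.1, $\sigma\alpha=\operatorname{tr}\beta$ for some $\beta\in E_j(S')$.

Transfer commutes with base change, so we may subtract from $\beta$ its restriction to $R'$. Thus we may assume
$$\beta\in\pi_jH(A'\otimes S,A'\otimes I_k).$$

Suppose $n\ge1$. On radical ideals, $\Delta_n$ equals the relative group $\pi_n(K^{inv}/p)$, because the relative $K_0$ vanishes. Take $H=K^{inv}/p$ and $j=n$. Then $\beta=0$, since $A'$ is rigid.

Suppose $n\le0$. The boundary map from the relative group $\pi_{n+1}(TC/p)$ to $\Delta_n$ is surjective. It commutes with transfers, by naturality of the trace. Take $H=TC/p$ and $j=n+1$. The image of $\beta$ lies in $\Delta_n(A'\otimes I_k)=0$, so the image of $\sigma\alpha$ vanishes.

**Step 4: induction on the degree.** This reduction to free henselian algebras follows [Ga, CMM]. Suppose $A$ is not rigid. By Lemma 2.1, there is a least $n$ for which the functor $G(I)=\Delta_n(A\otimes_RI)$ is nonzero.

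By Lemma 2.2 and minimality, $G$ preserves surjections. Every henselian algebra is a quotient of a filtered colimit of algebras $I_k$. So every element of $G(I)$ comes from some $G(I_k)$ along a map $I_k\to I$.

Apply this to the henselian algebra $f^2I$. Every composite $I_k\to f^2I\to I$ factors through $\sigma$. By Step 3, the map $G(f^2I)\to G(I)$ is therefore zero. It is also an isomorphism, by (6) applied to $I/f^2I$. So $G=0$, a contradiction. ∎

We will twice use the following approximation. Let $A$ be finite over $R$, with module generators $1=a_1,\dots,a_l$. Let $R_\lambda$ run over the finitely generated subrings of $R$ containing a set of structure constants. Then $A_\lambda=\sum R_\lambda a_i$ is a finite $R_\lambda$-algebra, and
$$(R,A)=\operatorname{colim}_\lambda(R_\lambda,A_\lambda).\tag{7}$$

**Proof of Theorem C.** Suppose first that $A$ is finite. Then $A\otimes_RI=\operatorname{colim}A_\lambda\otimes_{R_\lambda}I$, so $\Delta(A\otimes_RI)=0$ by Proposition 4.1. The surjection $A\otimes_RI\to IA$ has square-zero kernel, so $\Delta(IA)=0$. By passage to unions, $IA$ is radical and $\Delta(IA)=0$ for every $A$ in the theorem.

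The same applies to $I\cdot(A/J)$, so $\Delta(J\cap IA)=0$ by Lemma 2.1. The quotient $J/(J\cap IA)$ is a filtered union of nilpotent rings. Hence $J$ is radical and $\Delta(J)=0$.

It remains to identify $\tau_{\ge1}K(A,J)$ with the fibre of $K_{\ge0}(A)\to K_{\ge0}(A/J)$. For this it suffices to lift idempotent matrices.

Let $e\in M_r(A)$ satisfy $x=e^2-e\in M_r(J)$. A power of $x$ lies in $IB$ for some finite subalgebra $B\subset M_r(A)$ containing $e$. By Cayley–Hamilton, $R[e]$ is finite over $R$ and $x\in\sqrt{IR[e]}$. So $(R[e],(x))$ is a henselian pair, and $e$ is congruent modulo $x$ to an idempotent. ∎

In particular, the restrictions on the order of the group in [NR] can be removed.

**Corollary 4.2.** *Let any finite group $G$ act on a henselian pair $(B,\mathfrak b)$. The conclusion of Theorem C holds for $B\rtimes G\to(B/\mathfrak b)\rtimes G$.*

*Proof.* The pair $(B^G,\mathfrak b^G)$ is henselian, by the uniqueness in Gabber's criterion. Each $b\in B$ is a root of $\prod_g(y-gb)$. So $B\rtimes G$ is a filtered union of finite $B^G$-algebras, and $\mathfrak b\subset\sqrt{\mathfrak b^GB}$. Theorem C applies. ∎

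## 5. Étale K-theory

Put $\Phi=\operatorname{fib}(K\to K^{Sel})$. Since $L_1$ is smashing [Bo],
$$\Phi=K^{inv}\otimes\Gamma,\qquad\Gamma=\operatorname{fib}(\mathbb S\to L_1\mathbb S).$$
Thus $\Phi$ is a localizing invariant with torsion homotopy groups, and it inverts the maps in (F1). By (F3), it commutes with filtered colimits of categories $\operatorname{Perf}(A_i)$ with $A_i$ connective.

We call a spectrum *$n$-truncated* if its homotopy groups vanish above degree $n$. A sheaf is $n$-truncated if all its values are.

**Lemma 5.1.** *Let $A$ be a finite algebra over a henselian local ring $(R,\mathfrak m)$. Then $\Phi(A,\mathfrak mA)$ is $(-2)$-truncated, and $\pi_{-2}\Phi(A,\mathfrak mA)\to K_{-2}(A)$ is injective.*

*Proof.* We first show that $K_{-1}(A)=0$, following Drinfeld's argument in the commutative case [Dr]. Karoubi's cone ring $CA$ is an $R$-algebra with $K_0(CA)=0$ and $K_{-1}(A)=K_0(CA/M_\infty A)$.

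Lift an idempotent matrix over $CA/M_\infty A$ to a matrix $e$ over $CA$. Then $e^2-e$ is a finite matrix over $A$, so it is integral over $R$. Thus $R[e]$ is a finite commutative $R$-algebra, hence a finite product of local rings. Idempotents lift from any quotient of such a ring. So our idempotent lifts to an idempotent over $CA$, and $K_{-1}(A)=0$.

The artinian ring $A/\mathfrak mA$ has no negative K-groups, and it has the same $K_0$ as $A$. Hence
$$N:=\tau_{\le0}K(A,\mathfrak mA)\simeq\tau_{\le-2}K(A).$$
By Theorem C, $K^{inv}(A,\mathfrak mA)\to N$ is an equivalence modulo every prime. Bounded-above torsion spectra are $L_1$-acyclic, so the same holds for $\Phi(A,\mathfrak mA)\to N$. Since its source is torsion, this map identifies $\Phi(A,\mathfrak mA)$ with $\operatorname{fib}(N\to N_{\mathbb Q})$. Both assertions follow. ∎

**Lemma 5.2.** *Let $B$ be a finite-dimensional algebra over a field $k$. Then $\Phi(B)_{(p)}$ is $\max(d_k+\iota(B)-5,\,-2)$-truncated. If $k$ is separably closed, $\Phi(B)$ is $(-4)$-truncated.*

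*Proof.* By (F1) and Morita invariance, we may assume that $B$ is a division algebra, with centre $L$.

If $k$ is separably closed, then $B=L$ is separably closed. The assertion then follows from [CM, Theorem 6.13] at primes other than the characteristic. At the characteristic, $K^{inv}(L)/p=0$ by [CMM, Theorem C].

In general, choose $L'/L$ of degree prime to $p$ that splits the prime-to-$p$ part of $B$. By transfer, $\Phi(B)_{(p)}$ is a retract of $\Phi(B_{L'})_{(p)}$. The category $\operatorname{Perf}(B_{L'})$ is a semiorthogonal component of $\operatorname{Perf}(Y)$ for a Severi–Brauer variety $Y$ of dimension $\iota(B)-1$ [Be].

Each residue field $\kappa$ of $Y$ has $d_\kappa\le d_k+\iota(B)-1$. By [CM, Theorem 6.18], $\Phi(Y)_{(p)}$ is $\max(\sup_\kappa d_\kappa-4,-2)$-truncated. ∎

**Proposition 5.3.** *Under the hypotheses of Theorem B, $\Phi(\mathcal M_U)_{(p)}$ is $\max(d-4,-2)$-truncated for every qcqs étale $U\to X$.*

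*Proof.* These spectra form a Nisnevich sheaf $\mathcal F$ [CM, Proposition 5.15]. Since $X$ is Nisnevich-locally affine, we may assume $X=\operatorname{Spec}R$ and work on the affine site. By (F1), we may assume that $R$ and $A=\mathcal A(X)$ are discrete.

Schur indices do not increase under field extension. So Lemmas 5.1 and 5.2 show that all Nisnevich stalks of $\mathcal F$ satisfy the bound. It suffices to prove that $\mathcal F$ is hypercomplete, for then it agrees with its truncation.

Because the cohomological dimension is bounded, hypercomplete sheaves are closed under colimits and include all sheaves of $H\mathbb Z$-modules [CM, Propositions 2.28 and 2.31]. Also, colimits of Nisnevich sheaves of spectra are computed on presheaves.

By the height-one telescope theorem of Mahowald and Miller, $\Gamma_{(p)}$ is a filtered colimit of finite, $p$-torsion, $KU$-acyclic spectra $V$ [Bo, Mi]. Let $\mathcal K$ be the sheaf $R'\mapsto K^{inv}(A\otimes_RR')$, which is a $K(\mathbb Z)$-module. It suffices to prove hypercompleteness of
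$$\mathcal K\otimes V=\mathcal K\otimes_{K(\mathbb Z)}\bigl(K(\mathbb Z)\otimes V\bigr).$$

The spectrum $K(\mathbb Z[1/p])\otimes V$ equals $\Phi(\mathbb Z[1/p])\otimes V$, which is bounded above by [CM, Theorem 6.18]. Since $K(\mathbb F_p)_{(p)}=H\mathbb Z_{(p)}$, the localization sequence shows that $K(\mathbb Z)\otimes V$ is bounded. Its finite Postnikov filtration exhibits $\mathcal K\otimes V$ as a finite extension of sheaves of $H\mathbb Z$-modules. ∎

**Proof of Theorem A.** Let $\Phi^{et}_{\mathcal M}$ and $K^{et}_{\mathcal M}$ be the étale sheafifications of $U\mapsto\Phi(\mathcal M_U)$ and $U\mapsto K(\mathcal M_U)$. The fibre of the comparison map is $\Phi^{et}_{\mathcal M}(X)$. We claim:

1. The sheaf $\Phi^{et}_{\mathcal M}$ is $(-2)$-truncated.
2. The map of homotopy sheaves $\pi_{-2}\Phi^{et}_{\mathcal M}\to\pi_{-2}K^{et}_{\mathcal M}$ is injective.

Both claims are étale local and stable under filtered colimits. So we may take $X=\operatorname{Spec}R$ and $\mathcal M=\operatorname{Perf}(A)$, with $\pi_0A$ finite over $\pi_0R$. By (F1), the claims for $(\pi_0R,\pi_0A)$ imply those for $(R,A)$. We therefore assume both rings are discrete.

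The stalks are $\Phi(A\otimes_RR^{sh})$, where $R^{sh}$ is a strict henselization of $R$. By Lemma 5.1 and the second part of Lemma 5.2, they are $(-2)$-truncated, and their $\pi_{-2}$ injects into $K_{-2}(A\otimes_RR^{sh})$. This proves claim 2.

For claim 1, suppose first that $R$ is of finite type over $\mathbb Z$. The numbers $d_{k(x)}$ and $\iota(A\otimes k(x))$ are bounded independently of $x$ and $p$. By Proposition 5.3, the presheaf $R'\mapsto\Phi(A\otimes_RR')$ is uniformly bounded above, and hence so is its sheafification. For bounded-above sheaves, truncatedness can be checked on stalks. So claim 1 holds in this case.

In general, use (7), and let $u_\lambda\colon\operatorname{Spec}R\to\operatorname{Spec}R_\lambda$ be the projections. The affine étale site of $R$ is the filtered colimit of those of the $R_\lambda$. Since $\Phi$ commutes with filtered colimits of rings,
$$\Phi^{et}_A\simeq\operatorname{colim}_\lambda u_\lambda^*\Phi^{et}_{A_\lambda}.$$
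Pullbacks and filtered colimits preserve $(-2)$-truncated sheaves. This proves claim 1.

Claim 1 gives $\pi_j\Phi^{et}_{\mathcal M}(X)=0$ for $j\ge-1$. It also gives
$$\pi_{-2}\bigl(\Phi^{et}_{\mathcal M}(X)\bigr)=H^0(X,\pi_{-2}\Phi^{et}_{\mathcal M}).$$
By claim 2, this group injects into $H^0(X,\pi_{-2}K^{et}_{\mathcal M})$. It therefore injects into $\pi_{-2}K^{et}(X;\mathcal M)$. The long exact sequence finishes the proof. ∎

**Proof of Theorem B.** By Proposition 5.3, $K(\mathcal M)\to K^{Sel}(\mathcal M)$ is a $p$-local isomorphism in degrees $\ge\max(d-2,0)$. Apply Theorem A. ∎

**Corollary 5.4.** *Let $\mathcal X\to X$ be a good moduli space morphism of finite type, where $X$ is a noetherian algebraic space and $\mathcal X$ has affine diagonal. The global sections of the étale sheafification of $U\mapsto K(\mathcal X\times_XU)$ agree with $K^{Sel}(\mathcal X)$ in degrees $\ge-1$.*

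*Proof.* By [AHR, Theorem 6.1], $X$ has an étale cover by affines $U=\operatorname{Spec}R$ such that $\mathcal X_U=\mathcal X\times_XU$ is cohomologically affine and of the form $[\operatorname{Spec}B/GL_n]$.

On such a stack, vector bundles have no higher Ext groups and compactly generate $D_{qc}$ [HR]. Hence $\operatorname{Perf}(\mathcal X_U)$ is the filtered union of the categories $\operatorname{Perf}(\operatorname{End}\mathcal V)$, for vector bundles $\mathcal V$. Each $\operatorname{End}\mathcal V$ is finite over $R$ [Al, Theorem 4.16].

Compact generation of quasi-coherent stacks passes to global sections. As in the proof of [CM, Lemma 5.13], this gives $\operatorname{Perf}(\mathcal X)_U\simeq\operatorname{Perf}(\mathcal X_U)$ for every qcqs étale $U\to X$; see [SAG, Theorems 10.2.0.2 and 10.3.2.1]. So $\operatorname{Perf}(\mathcal X)$ is admissible, and Theorem A applies. ∎

## 6. Sharpness

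On $\mathbb Q$-schemes, $TC/p$ vanishes and $K/p$ is $\mathbb A^1$-invariant [TT, §9]. So $\Phi$ is $\mathbb A^1$-invariant there, and the fundamental theorem gives $\Phi(B[x^{\pm1}])\simeq\Phi(B)\oplus\Sigma\Phi(B)$.

By Suslin's computation, $\Phi(\mathbb C)/p=\operatorname{fib}(ku/p\to KU/p)$. Hence $\pi_{-4}\Phi(\mathbb C)_{(p)}\ne0$. For $R_0=\mathbb C[x_1^{\pm1},x_2^{\pm1},\dots]$, it follows that
$$\pi_j\Phi(R_0)_{(p)}\ne0\quad\text{for all primes $p$ and all }j\ge-4.\tag{8}$$

**Finiteness is needed in Theorem A.** Take $X=\operatorname{Spec}\mathbb C$ and $\mathcal M=\operatorname{Perf}(R_0)$. Then $K^{et}(X;\mathcal M)=K(R_0)$. By (8), the comparison fails in arbitrarily high degrees.

**The range in Theorem A is optimal.** Let $B$ be the henselian local ring of a normal complex surface singularity whose exceptional divisor is a cycle of rational curves. Then $K^{et}(B)=K(B)$, and $K_{-2}(B)\cong\mathbb Z$ [We]. On the other hand, $K^{Sel}(B)/p\simeq K^{Sel}(\mathbb C)/p$ for all $p$ by Gabber rigidity, and $\pi_{-2}K^{Sel}(\mathbb C)=0$. So $\pi_{-2}K^{Sel}(B)$ is divisible, and the comparison fails in degree $-2$.

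**A dimension hypothesis is needed in Theorem B**, and already in [CM, Theorem 1.2].

**Proposition 6.1.** *There is a commutative $\mathbb C$-algebra $R$, all of whose residue fields have cohomological dimension $\le1$, such that for every prime $p$ the map $K(R)_{(p)}\to K^{et}(R)_{(p)}$ fails to be an isomorphism in arbitrarily high degrees.*

*Proof.* We imitate Merkurjev's towers of function fields. Let $B$ be a commutative $\mathbb C$-algebra, and let $F\in B[y_0,\dots,y_n]$ be a form of degree $e$ with $1\le e\le n$. Let $Y\subset\mathbb P^n_B$ be its derived zero locus.

Since $R\Gamma(\mathbb P^n_B,\mathcal O(-e))=0$, we have $R\Gamma(Y,\mathcal O)=B$. Pushforward from $Y$ preserves perfect complexes, so it splits the map $\Phi(B)\to\Phi(Y)$.

Pull back Jouanolou's affine vector bundle torsor over $\mathbb P^n$ to the classical truncation $Y^{cl}$, obtaining $\operatorname{Spec}B_F\to Y^{cl}$. By (F1), Zariski descent and $\mathbb A^1$-invariance,
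$$\Phi(Y)\simeq\Phi(Y^{cl})\simeq\Phi(B_F).$$
Thus $\pi_*\Phi(B)\to\pi_*\Phi(B_F)$ is injective. Moreover, $F$ has a nontrivial zero over every field receiving a map from $B_F$.

Apply this construction transfinitely to all such forms over $R_0$, taking colimits at limit stages, and call the result $R_1$. Repeat to obtain $R_2,R_3,\dots$, and put $R=\operatorname{colim}R_i$. Then $\pi_*\Phi(R_0)\to\pi_*\Phi(R)$ is injective.

Up to a nonzero scalar, every form over a residue field of $R$ lifts to some $R_i$. So all residue fields of $R$ are $C_1$, and hence have cohomological dimension $\le1$. By (8), $\Phi(R)_{(p)}$ is not bounded above. Theorem A now gives the conclusion. ∎
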